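# Exact Debye Random Media with Prescribed Hole Statistics and Connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debye random media are two-phase media with an exponential autocovariance function. Numerically constructed samples contain large holes, which have been attributed to the infinite support of that function. We determine what the Debye form implies about large holes, for every dimension $d\ge2$ and every volume fraction. Up to constant rescalings, the possible tails of the pore-size function $F(\delta)$ are precisely the nonincreasing functions of order at most $\delta^{-d}$. There are also exact Debye media whose pore clusters, and whose chords in both phases, are uniformly bounded. The lineal-path function is at most of order $1/z$, and no bound of smaller order holds. At any volume fraction either phase can be the only one to percolate, and for $d\ge3$ both can. All of these media are homogeneous, isotropic and mixing. The main tool is a proof that every small, sufficiently smooth perturbation of the Debye function is exactly realizable.

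## I. INTRODUCTION

Rocks, foams, composites and many other two-phase materials are commonly probed by scattering, which yields only their two-point correlation function [1]. A standard model for such data is the exponential autocovariance of Debye, Anderson and Brumberger [2]. Structures that possess it are called *Debye random media* [3].

Ma and Torquato [4] generated large planar samples by simulated annealing and fitted formulas to their other descriptors. They found a substantial fraction of large holes, which they ascribed, following Ref. [5], to the infinite support of the autocovariance. They also argued for a percolation threshold of $1/2$. Skolnick and Torquato [6] then compared three numerical or approximate classes of Debye media, including digitized samples with bounded pore sizes. Exact realizations are provided by randomly colored Poisson mosaics [7] and by dead-leaves models, whose surface correlation functions were recently derived by Gommes [8]. These exact models contain arbitrarily large holes. General realizability criteria [9,10] do not control hole sizes or connectivity.

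To our knowledge, the range of behavior compatible with the *exact* Debye function has not been established. Here we construct closed-cell Debye media (Theorem 1), classify the pore-size tails (Theorem 2), find the optimal order of decay of the lineal-path function (Theorem 3), and show that the percolation threshold is unconstrained (Theorem 4). In most cases we place a dilute scaffold that enforces the desired geometry. We then fill the remaining space with a medium whose correlations cancel the error exactly.

Section II defines the descriptors, and Sec. III gives bounds obeyed by all Debye media. Section IV develops the construction, and Sec. V proves the four theorems. We compare with earlier models in Sec. VI and conclude in Sec. VII.

## II. DEFINITIONS OF MICROSTRUCTURAL DESCRIPTORS

### A. Two-point correlation function

Throughout, $d\ge2$, and $\omega_d$ is the volume of the unit ball. Phase 1 is the pore phase, with indicator $\mathcal I(\mathbf x)$ and volume fraction $\phi_1\in(0,1)$. Phase 2 is the solid, with $\phi_2=1-\phi_1$. The scaled autocovariance of a homogeneous, isotropic medium is

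$$f(r)=\frac{\langle\mathcal I(\mathbf 0)\mathcal I(r\mathbf e)\rangle-\phi_1^2}{\phi_1\phi_2},$$

where $\mathbf e$ is a unit vector. Let $\mathcal V_i$ be the open set of points having a neighborhood filled by phase $i$ up to zero volume. Its connected components are the *clusters* of phase $i$. The phase *percolates* if some cluster is unbounded.

A medium is *admissible* if it is homogeneous, isotropic and mixing (hence ergodic), and $\mathcal V_1\cup\mathcal V_2$ has full volume. We call $f$ *realizable* if it belongs to an admissible medium of porosity $\phi_1$.

Every medium constructed below is a Euclidean-covariant function of independent marked Poisson processes and Gaussian fields with spectral densities. These inputs are mixing, and mixing passes to independent products and to covariant functions. All interfaces will have zero volume, so admissibility needs no further comment.

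### B. Pore-size function

Let $F(\delta)$ be the probability that a ball of radius $\delta$ lies in $\mathcal V_1$, given that its center does. The pore-size density is $P=-F'$, and its moments are $\langle\delta^n\rangle=n\int_0^\infty\delta^{n-1}F(\delta)\,d\delta$.

### C. Lineal-path function and chord lengths

The lineal-path function $L(z)$ is the probability that a segment of length $z$ lies in $\mathcal V_1$. The chord-length density is $p(z)=\ell_CL''(z)/\phi_1$, where $\ell_C$ is the mean chord length [1]. The mean square chord length is therefore $(2\ell_C/\phi_1)\int_0^\infty L\,dz$.

### D. Closed-cell media

A *continuum* is a compact connected set. We call a medium *$D$-closed* if, almost surely,

1. every continuum of diameter greater than $D$ meets $\mathcal V_2$, and
2. every segment of length greater than $D$ meets $\mathcal V_1$.

All pore clusters then have diameter at most $D$. So do all chords and all inscribed balls of either phase.

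## III. DEBYE RANDOM MEDIA

A Debye random medium has $f(r)=e^{-r/a}$. We take $a$ as the unit of length.

The pore fraction in a ball of radius $\delta$ has variance at most $\phi_1\phi_2\int e^{-|\mathbf x|}d\mathbf x/(\omega_d\delta^d)=\phi_1\phi_2\,d!/\delta^d$. On a segment of length $z$ the variance is at most $2\phi_1\phi_2/z$. If the ball or segment lies in the pore phase, the fraction exceeds its mean by $\phi_2$. Chebyshev's inequality thus gives, for every Debye medium,

$$F(\delta)\le\frac{d!}{\phi_2\,\delta^d},\qquad L(z)\le\frac{2\phi_1}{\phi_2\,z}.\tag{1}$$

We will show that the orders in these elementary bounds cannot be improved.

## IV. EXACT CONSTRUCTION PROCEDURE

### A. Splicing and norms

Let $M$ be a random set with volume fraction $\theta$ and two-point function $S(r)$. Its complement has two-point function $\bar S=1-2\theta+S$. Let $M$ carry a $\{0,1\}$-valued coloring $Z$, and suppose that $\xi=1_M(Z-\phi_1)$ has mean zero. Fill the complement with an independent medium $Y$ of porosity $\phi_1$. The result has porosity $\phi_1$, and the cross terms in its autocovariance vanish:

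$$f=A+\bar Sf_Y,\qquad A(r)=\frac{\langle\xi(\mathbf 0)\xi(r\mathbf e)\rangle}{\phi_1\phi_2}.\tag{2}$$

If $Z$ is the restriction of an independent medium $X$, then $A=Sf_X$. The spliced medium is a Debye medium exactly when

$$f_Y=e^{-r}+\frac{(2\theta-S)e^{-r}-A}{\bar S}.\tag{3}$$

Since $A(0)=S(0)=\theta$, the right side equals 1 at $r=0$. Our task is to show that it is realizable.

Put $N=d+4$. For $g\in C^N[0,\infty)$, with one-sided derivatives at 0, define

$$|g|_p=\max_{0\le j\le N}\sup_r\,(1+r)^p|g^{(j)}(r)|,$$

$$\|g\|=\|\tilde g\|_\infty+\sup_r\,(1+r)^d|g(r)|+\max_{1\le j\le N}\sup_r\,(1+r)^{d+1}|g^{(j)}(r)|.$$

Here $\tilde g$ is the Fourier transform of $g(|\mathbf x|)$ in $L^2(\mathbb R^d)$. This norm allows nonintegrable $r^{-d}$ tails, which we need in order to reach the first bound in Eq. (1).

We write $C,c$ for positive constants. Clearly $|g|_d\le\|g\|\le C|g|_{d+1}$. The Leibniz rule then gives, for any constant $h_\infty$,

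$$\|gh\|\le C\,(|h_\infty|+|h-h_\infty|_1)\,\|g\|.\tag{4}$$

We fix a smooth cutoff $0\le\zeta\le1$ that equals 1 on $[0,1/2]$ and 0 on $[1,\infty)$.

We also use *scale averaging*. Let $g$ be bounded, and smooth on some interval $[0,r_0]$. Let $\sigma$ have a smooth density with compact support in $(0,\infty)$. Then $\langle\sigma^kg(r/\sigma)\rangle$ is smooth on $[0,\infty)$. This is immediate near 0, and for $r>0$ the substitution $s=r/\sigma$ moves $r$ into the density.

### B. Level cuts of Gaussian fields

**Lemma 1.** *Suppose that $|h^{(j)}(r)|\le r^{3-j}$ for $r\le1$ and $0\le j\le N$. Suppose also that, for $r\ge1$, $|h|\le r^{-d}$ and $|h^{(j)}|\le r^{-d-1}$ for $1\le j\le N$. Then $|\tilde h(k)|\le Ck^{-d-3}$ for $k\ge1$.*

*Proof.* The function $h(r)\zeta(kr)$ has $L^1$ norm $O(k^{-d-3})$. The Cartesian derivatives of order $N$ of $h(r)[1-\zeta(kr)]$ vanish for $r<1/(2k)$ and are $O(r^{-d-1})$ elsewhere. Their $L^1$ norms are thus $O(k)$, so this second part contributes $O(k^{1-N})=O(k^{-d-3})$. ∎

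The function $[h(0)+h''(0)r^2/2]\zeta(r)$ is smooth and compactly supported on $\mathbb R^d$. Subtracting it and applying Lemma 1, we obtain

$$|\tilde h(k)|\le C\|h\|(1+k)^{-d-3}\quad\text{whenever }h'(0)=0.\tag{5}$$

Let $G$ be a standard Gaussian field with correlation function $\rho$, and choose $u$ so that $\{G>u\}$ has volume fraction $\phi_1$. This level cut has $f=\Gamma(\arcsin\rho)$, where [11,12]

$$\Gamma(\vartheta)=\frac1{2\pi\phi_1\phi_2}\int_0^\vartheta\exp\Big(-\frac{u^2}{1+\sin t}\Big)dt.$$

On $(-\pi/2,3\pi/2)$ we have $\Gamma'>0$, $\Gamma(\pi/2)=1$ and $\Gamma(\pi-\vartheta)=2-\Gamma(\vartheta)$. Hence $\Phi=\sin\circ\,\Gamma^{-1}$ is smooth on a neighborhood of $[\Gamma(-\pi/4),1]$, and

$$\Phi(0)=0,\qquad\Phi(1-v)=1-\kappa v^2+O(v^4),\quad\kappa>0.$$

We call $f$ *good* if it meets three conditions:

- $\|f\|<\infty$, $f(0)=1$ and $f'(0)<0$.
- $\Gamma(-\pi/4)<f(r)<1$ for $r>0$.
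- The Fourier transform of $\Phi(f)$ is at least $c(1+k)^{-d-3}$ for some $c>0$.

**Lemma 2.** *Good functions are realizable. If $f$ is good, so is $f+g$ whenever $g(0)=0$ and $\|g\|$ is small enough.*

*Proof.* Write $\Phi(f)=f\int_0^1\Phi'(tf)\,dt$. By Eq. (4) this has finite norm, and its slope at 0 vanishes because $\Phi'(1)=0$. By Eq. (5) its positive transform is integrable. Thus $\rho=\Phi(f)$ is the correlation function of a Gaussian field, which is continuous because $1-\rho=O(r^2)$. Its level cut realizes $f$.

The first two conditions persist under the stated perturbations. For the third, write

$$\Phi(f+g)-\Phi(f)=gh,\qquad h=\int_0^1\Phi'(f+tg)\,dt.$$

Here $|h-\Phi'(0)|_1\le C$, and $gh$ has zero slope at 0. By Eqs. (4) and (5), its transform is at most $C\|g\|(1+k)^{-d-3}$ in absolute value. ∎

**Lemma 3.** *There is a good function $f_0$ that equals $f_*(r)=2e^{-3r/4}-e^{-r}$ on some interval $[0,r_1]$ and satisfies $|e^rf_0|_0<\infty$.*

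*Proof.* Since $f_*=1-r/2+r^2/16+O(r^3)$,

$$\Phi(f_*)=1-\kappa r^2/4+\kappa r^3/16+O(r^4).$$

This expansion is matched by

$$\rho_1=(1-w)e^{-\lambda r^2}+w(1+br)e^{-br}$$

if $w=3\kappa/(16b^3)$ and $(1-w)\lambda+wb^2/2=\kappa/4$. Fix $b>1$ so large that $w<1$ and $\lambda>0$. The transform of $(1+br)e^{-br}$ is a positive multiple of $(b^2+k^2)^{-(d+3)/2}$, so $\tilde\rho_1\ge c(1+k)^{-d-3}$.

For small $\eta$ put

$$\rho_0=\rho_1+[\Phi(f_*)-\rho_1]\,\zeta(r/\eta).$$

The correction is supported in $r\le\eta$, where its $j$th derivative is bounded by $Cr^{4-j}\le C\eta r^{3-j}$. Its transform is bounded by $C\eta(1+k)^{-d-3}$, by Lemma 1 for $k\ge1$ and by its $L^1$ norm for $k\le1$. For small $\eta$ the lower bound on the transform therefore survives, and $0<\rho_0<1$ for $r>0$. Take $f_0=\Gamma(\arcsin\rho_0)$ and $r_1=\eta/2$. The required decay holds because $b>1$. ∎

### C. Dead-leaves media

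In the dead-leaves model [12,13], balls arrive as a space-time Poisson process. Each ball is independently colored pore with probability $\phi_1$, and a point takes the color of the first ball that covers it. Let $K(r)$ be the mean covariogram of the balls, that is, their mean overlap volume at displacement $r$, normalized so that $K(0)=1$. Two points share their first ball with probability $K/(2-K)$, and this probability equals $f$.

The Debye case $K_0=2/(1+e^r)$ is known (see Ref. [8]). We need a stable version, which uses the classical inversion for mixtures of ball covariograms [14].

**Lemma 4.** *Fix $r_0>0$. If $v=0$ on $[0,r_0]$ and $|v|_0$ is small enough, then $f=e^{-r}(1+v)$ is realizable at every porosity.*

*Proof.* It suffices to work in the odd dimension $2m+1\in\{d,d+1\}$ and take a section. Put $K=2f/(1+f)$ and $\psi(t)=-K'(\sqrt t)$. For $v=0$,

$$\psi_0(t)=\tfrac12\operatorname{sech}^2(\sqrt t/2)=\tfrac12\prod_{k\ge0}\Big[1+\frac{t}{(2k+1)^2\pi^2}\Big]^{-2}.$$

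This function is completely monotone and nonconstant, so $(-1)^{m+1}\psi_0^{(m+1)}>0$. The expansion $\psi_0=2\sum_{k\ge1}(-1)^{k-1}ke^{-k\sqrt t}$ controls large $t$ and gives

$$(-1)^{m+1}\psi_0^{(m+1)}(t)\ge c\,t^{-(m+1)/2}e^{-\sqrt t},\qquad t\ge r_0^2.$$

The difference $K-K_0$ vanishes on $[0,r_0]$, and its derivatives up to order $N\ge m+2$ are $O(|v|_0e^{-r})$. Since $d/dt=(2r)^{-1}d/dr$,

$$|(\psi-\psi_0)^{(m+1)}(t)|\le C|v|_0\,t^{-(m+1)/2}e^{-\sqrt t}.$$

For small $|v|_0$, the function $n=(-1)^{m+1}\psi^{(m+1)}$ is thus positive, with finite moments of all orders. Taylor's formula at infinity yields

$$-K'(r)=\frac1{m!}\int_0^\infty(s-r^2)_+^m\,n(s)\,ds.$$

The covariogram of a ball of diameter $\sqrt s$ in $\mathbb R^{2m+1}$ has derivative $-4^{-m}\omega_{2m}(s-r^2)_+^m$. Hence $K$ is the normalized mean covariogram of balls whose squared diameter has density proportional to $n$. ∎

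### D. Realizability near the Debye function

**Proposition.** *There is $\varepsilon_0(d,\phi_1)>0$ such that $e^{-r}+g$ is realizable whenever $g(0)=0$ and $\|g\|\le\varepsilon_0$.*

*Proof.* By Lemma 4 and a dilation, there is a random set $M$ of any volume fraction $\theta$ with scaled autocovariance $e^{-r/4}$. Then

$$S=\theta y,\qquad\bar S=1-\theta(2-y),\qquad y(r)=\theta+(1-\theta)e^{-r/4}.$$

Define

$$f_\theta=f_0+\zeta(r/r_1)\,[e^{-r}(2/y-1)-f_*].$$

We have $f_\theta(0)=1$ and $\|f_\theta-f_0\|=O(\theta)$. By Lemma 2, $f_\theta$ is good for small $\theta$. Next define

$$f_Y=\frac{e^{-r}-Sf_\theta}{\bar S}=e^{-r}(1+v),\qquad v=\frac{\theta\,(2-y-ye^rf_\theta)}{\bar S}.$$

By construction $v=0$ on $[0,r_1/2]$, and Lemma 3 gives $|v|_0=O(\theta)$. Fix $\theta$ so small that Lemma 4 realizes $f_Y$. Then

$$e^{-r}+g=S\,(f_\theta+g/S)+\bar Sf_Y.$$

The function $1/S-\theta^{-2}$ decays exponentially with all derivatives, so Eq. (4) gives $\|g/S\|\le C\|g\|$. For small $\|g\|$, Lemma 2 provides a medium $X$ with $f_X=f_\theta+g/S$. Splicing $X$ and $Y$ along $M$ finishes the proof. ∎

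### E. Foams

We next build scaffolds that have no gaps and have smooth two-point functions. Their centers come from a variant of random sequential addition.

**Lemma 5.** *There is a homogeneous, isotropic, mixing point process whose points are at least 1 apart and come within distance 2 of every location. Two random variables bounded by 1, determined by the points in balls of radius 6 with centers $r$ apart, have covariance $O(e^{-c\sqrt r})$.*

*Proof.* Take independent unit Poisson processes $\Pi_1,\Pi_2,\dots$ and put $b_n=2-n^{-1/(2d)}$. Call a point of $\Pi_n$ *isolated* if no other point of $\Pi_n$ is within distance 1. In round $n$, accept each isolated point that is farther than $b_n$ from all points accepted earlier.

Accepted points are at least 1 apart. Almost surely every rational cube contains an isolated point in some round. Hence no location is farther than 2 from all accepted points.

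Let $Q$ be a cube of diameter $b_{2n}-b_n$, so that its volume is of order $n^{-1/2}$. Suppose a point of $Q$ is accepted after round $2n$. Then all of $Q$ is farther than $b_n$ from the points accepted in the first $n$ rounds. So $Q$ contained no isolated point in those rounds, since such a point would have been accepted. The latter event has probability $(1-|Q|e^{-\omega_d})^n\le e^{-c\sqrt n}$.

A ball of radius 6 therefore changes after round $2n$ with probability at most $C\sqrt n\,e^{-c\sqrt n}$. The outcome of the first $2n$ rounds at a location depends only on Poisson points within distance $4n$. For large $r$, take $n=\lfloor r/10\rfloor$. ∎

Attach to each point $\mathbf x_i$ a ball, called a *leaf*, with three independent marks:

- a center $\mathbf c_i$, where $\mathbf c_i-\mathbf x_i$ has a smooth radial density $J$ supported in the unit ball;
- a radius $R_i$ with a smooth density supported in $[4,5]$;
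- a priority uniform in $[0,1]$.

The leaves cover space, and at most $n_0=n_0(d)$ of them meet any unit segment. Let $E\subset[0,1]$ be a finite union of intervals. The *foam* with pattern $E$ is the set of $\mathbf x$ for which $|\mathbf x-\mathbf c_i|/R_i\in E$, where $i$ is the leaf of highest priority containing $\mathbf x$. The law of this ratio has no atoms, so the volume fraction is continuous in the endpoints of $E$.

**Lemma 6.** *The two-point function $S$ of a foam is smooth on $[0,\infty)$, and $|S-S(\infty)|_p<\infty$ for every $p$.*

*Proof.* First let $r\le13$, and condition on the $\mathbf x_i$ and the priorities. Boundedly many independent leaves can cover $\mathbf 0$ or $r\mathbf e$. The probability that both points are in the foam is a polynomial, of bounded degree and coefficients, in smooth one-point probabilities and in the integrals

$$\int J(\mathbf c-\mathbf x_i)\,W\Big(\max\Big\{\frac{|\mathbf c|}{\alpha},\frac{|\mathbf c-r\mathbf e|}{\beta}\Big\}\Big)\,d\mathbf c.$$

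Here $W(s)=\Pr(R_i>s)$, and $\alpha,\beta$ range over 1 and the positive endpoints of $E$.

Because $W$ is constant near 0, each of the two branches of the integrand is smooth in $(\mathbf c,r)$. The integral equals that of one branch over all space, plus that of the difference of the branches over a set $r\Omega$. For $\alpha=\beta$, $\Omega$ is a half-space, and the shift $\mathbf c=\mathbf c'+r\mathbf e/2$ makes the domain independent of $r$. For $\alpha\ne\beta$, $\Omega$ can be taken to be a ball, and $\mathbf c=r\mathbf c'$ does the same. The integrals are thus smooth on $[0,13]$, with bounds uniform in the conditioning.

For $r>12$ no leaf can reach both points, and $S(r)=\langle\Lambda(\mathbf 0)\Lambda(r\mathbf e)\rangle$. Here $\Lambda(\mathbf x)$ is the probability, given the $\mathbf x_i$, that $\mathbf x$ is in the foam. It depends on the points within distance 6 of $\mathbf x$, and its derivatives are uniformly bounded with mean zero. Differentiate and apply Lemma 5. ∎

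**Lemma 7.** *Suppose that $E\supset[1-\tau,1]$ with $0<\tau\le1/4$. Then every continuum $\mathcal C$ of diameter greater than 10 contains a point $\mathbf y$ such that the open ball $B(\mathbf y,2\tau)$ lies in the foam.*

*Proof.* The closed *inner balls*, of radii $(1-\tau/2)R_i>3$ about the $\mathbf c_i$, cover space. Among those meeting $\mathcal C$, let $i$ have the highest priority. The continuum does not fit in this ball, so it meets its boundary at some point $\mathbf y$.

Let $\mathbf x\in B(\mathbf y,2\tau)$. Since $2\tau\le\tau R_i/2$, we have $1-\tau<|\mathbf x-\mathbf c_i|/R_i<1$. If leaf $j$ has higher priority than leaf $i$, its inner ball misses $\mathbf y$, so $|\mathbf x-\mathbf c_j|/R_j>1-\tau$. Whichever leaf is on top at $\mathbf x$, the ratio is in $E$. ∎

## V. RESULTS FOR OTHER STATISTICAL DESCRIPTORS

### A. Bounded pores and chords

**Theorem 1.** *For every $d\ge2$ and $\phi_1\in(0,1)$ there are $D,\varepsilon_1>0$ with the following property. If $g(0)=0$ and $\|g\|\le\varepsilon_1$, then $e^{-r}+g$ is realized by an admissible $D$-closed medium. In particular, $D$-closed Debye media exist.*

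*Proof.* We first build a closed-cell medium $X$ without regard to its autocovariance. Fix an integer $n>200(2n_0+1)^2$. Let the solid of $X$ be the foam with pattern

$$E=\bigcup_{k=1}^n\,[(k-t)/n,\;k/n].$$

By continuity we can choose $t\in(0,1)$ so that the solid fraction is $\phi_2$. By Lemma 7, every continuum of diameter greater than 10 meets the open solid of $X$.

Every unit segment meets both open phases of $X$. Indeed, leaf boundaries cut it at no more than $2n_0$ points, so a piece of length $h\ge1/(2n_0+1)$ lies inside the visible part of one leaf $i$. Along this piece $|\mathbf x-\mathbf c_i|^2$ varies by at least $h^2/4$. Hence $|\mathbf x-\mathbf c_i|/R_i$ varies by at least $h^2/200>1/n$, which exceeds a period of $E$.

Now let $M$ be an independent foam with pattern $[1-\tau,1]$, dilated by a factor $\ell$. Its volume fraction $\theta$ tends to zero with $\tau$. We have $0\le S\le\theta$, and for fixed $\tau$ the derivatives of $S$ are $O(1/\ell)$. Thus $|S|_0\le\theta$ for large $\ell$.

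Place $X$ on $M$. By Eq. (2), the filling must have

$$f_Y=e^{-r}+\frac{(2\theta-S)e^{-r}-Sf_X}{\bar S}+\frac g{\bar S}.$$

By Lemma 6, $|f_X|_{d+1}<\infty$. For $\theta\le1/4$ the middle term therefore has norm at most $C\theta$, with $C$ independent of $\tau$ and $\ell$. We choose the parameters in the following order:

1. Choose $\tau$ so that $C\theta\le\varepsilon_0/2$.
2. Choose $\ell>6/\tau$ so that $|S|_0\le\theta$.
3. Using Eq. (4) and Lemma 6, choose $\varepsilon_1$ so that $\|g/\bar S\|\le\varepsilon_0/2$.

The Proposition then supplies $Y$.

Set $D=10\ell$. By Lemma 7, a continuum of diameter greater than $D$ contains a point $\mathbf y$ with $B(\mathbf y,12)\subset M$. In this ball the medium coincides with $X$. The continuum has a subcontinuum in the closed ball of radius 11 about $\mathbf y$ that joins $\mathbf y$ to its boundary. This subcontinuum has diameter at least 11, so it meets the solid. If the continuum is a segment, it also contains a unit segment in $B(\mathbf y,12)$, which meets the pore phase. ∎

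### B. Pore-size function

**Theorem 2.** *Let $H\ge0$ be nonincreasing and right-continuous, with $H(\delta)=O(\delta^{-d})$. For every $\phi_1$ there is an admissible Debye medium, each of whose pore clusters is bounded, such that for all large $\delta$*

$$c\,H(C\delta)\le F(\delta)\le H(\delta).$$

By Eq. (1), the condition $H=O(\delta^{-d})$ is also necessary.

*Proof.* We insert disjoint colored cubes of many sizes into a closed-cell medium. Constants are independent of the small parameter $\varepsilon$ until it is fixed.

*Step 1: territories.* Put $R_0=3D$, and redefine $H=H(R_0)$ on $[0,R_0]$. Take a Poisson process of balls with intensity $d\mathbf x\,\nu(dR)$ on $R>R_0$, where $\int_{R>s}R^d\nu(dR)=\varepsilon H(s)$. As in Ref. [15], delete every ball that meets another ball of at least the same radius. The survivors, called *territories*, are disjoint.

A ball survives with probability at least $\exp[-2^d\omega_d\varepsilon H(R_0)]$, which exceeds $1/2$ for small $\varepsilon$. Let $\mu(dR)$ be $R^d$ times the intensity of territories. Then

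$$\tfrac12\varepsilon H(s)\le\mu(s,\infty)\le\varepsilon H(s).\tag{6}$$

*Step 2: cubes.* Put $\sigma_0=1/(4\sqrt d)$. A reference cube has independent orientation, side and center. The orientation is uniform, the side $\sigma$ has a smooth density supported in $[\sigma_0,2\sigma_0]$, and the center has a smooth radial density supported in $B(\mathbf 0,1/4)$. The cube lies in $B(\mathbf 0,1/2)$, and the probability $\varpi(\mathbf x)$ that it covers $\mathbf x$ is smooth. Its mean covariogram is

$$\gamma(r)=\Big\langle\prod_{j=1}^d(\sigma-r|u_j|)_+\Big\rangle,$$

with $\mathbf u$ uniform on the unit sphere. This is smooth by scale averaging.

Center an independent copy of this construction on each territory, dilated by the radius $R$. Let $M$ be the union of the cubes. If $\Lambda(\mathbf x)=\sum_i\varpi((\mathbf x-\mathbf x_i)/R_i)$, with the sum over territories, then

$$S(r)=\langle\Lambda(\mathbf 0)\Lambda(r\mathbf e)\rangle+\int(\gamma-\varpi*\varpi)(r/R)\,\mu(dR).$$

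The derivatives of $\Lambda$ are uniformly bounded, and $\langle\Lambda\rangle=\theta\le C\varepsilon$. Hence

$$|S|_0\le C\varepsilon.\tag{7}$$

To estimate the decay of $S$, consider the event that some Poisson ball of radius $R>s$ has its center within $3R$ of $\mathbf x$. Its probability is at most $C\varepsilon H(s)$. Outside this event, $\Lambda$ and its derivatives at $\mathbf x$ equal those computed from the balls of radius at most $s$ centered within $3s$ of $\mathbf x$. For $s=r/7$, these truncated variables at $\mathbf 0$ and $r\mathbf e$ are independent. The integral term in $S$ involves only $R>r$. Thus $S-\theta^2$ and its derivatives are $O(\varepsilon H(r/7))$, and

$$|S-\theta^2|_1\le C\varepsilon.\tag{8}$$

*Step 3: coloring.* In each cube let $t\in[0,1]$ be the normalized coordinate along one edge. Color a point pore if $(t+U)\bmod1<\phi_1$, where $U$ is uniform on $[0,1]$ and independent for each cube.

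Every point is pore with probability $\phi_1$, so distinct cubes contribute no cross terms to $A$. Let $T$ be the scaled autocovariance of this square wave, which equals $1-|t|/(\phi_1\phi_2)$ near 0. Then

$$A(r)=\int A_0(r/R)\,\mu(dR),\qquad A_0(r)=\Big\langle T(ru_1/\sigma)\prod_j(\sigma-r|u_j|)_+\Big\rangle.$$

By scale averaging $A_0$ is smooth, and it vanishes for $r\ge1$. Equation (6) gives $|A^{(j)}(r)|\le C\varepsilon(1+r)^{-d-j}$.

Every cube has pore fraction exactly $\phi_1$, so $\tilde A_0(0)=0$. Since $A_0$ is also Lipschitz, $|\tilde A_0(k)|\le C\min(k,1/k)$. By Eq. (6), the measure $R^d\mu(dR)$ has mass at most $C\varepsilon$ on each dyadic interval. Therefore

$$|\tilde A(k)|\le\int|\tilde A_0(kR)|\,R^d\mu(dR)\le C\varepsilon\sum_{j\in\mathbb Z}\min(2^jk,\,2^{-j}k^{-1})\le C\varepsilon.$$

Thus $\|A\|\le C\varepsilon$. By Eqs. (4), (7) and (8), the correction in Eq. (3) has norm at most $C\varepsilon$. Fix $\varepsilon\le\phi_1/\omega_d$ so small that Theorem 1 provides a $D$-closed filling $Y$. The spliced medium is an exact Debye medium.

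*Step 4: holes.* The outer shell of a territory, between radii $R/2$ and $R$, contains only $Y$ and is thicker than $D$. No pore path crosses it. A pore cluster therefore either lies in one territory or has diameter at most $D$. For $\delta>D$ this gives

$$\phi_1F(\delta)\le\omega_d\,\mu(\delta,\infty)\le\phi_1H(\delta).$$

Conversely, the pore part of a cube consists of at most two slabs, so it contains a cube of side $\phi_1\sigma_0R/2$. If $R>8\delta/(\phi_1\sigma_0)$, the centers of pore balls of radius $\delta$ within it fill a volume of at least $(\phi_1\sigma_0R/4)^d$. Equation (6) now gives the lower bound. ∎

In particular, a tail of exact order $\delta^{-\beta}$ occurs if and only if $\beta\ge d$. For every $\beta>0$, one can also have $-\ln F$ of exact order $\delta^\beta$. The Debye function forces $\langle\delta^n\rangle<\infty$ if and only if $n<d$.

A Brownian particle at distance $\delta$ from the solid needs a mean time of at least $\delta^2/(2d\mathcal D)$ to reach it, where $\mathcal D$ is its diffusion coefficient. Some planar Debye media therefore have an infinite mean survival time, although each of their pores is finite.

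### C. Lineal-path function and chord lengths

**Theorem 3.** *Let $H$ be nonincreasing and right-continuous, and let it tend to zero arbitrarily slowly. For every $\phi_1$ there is an admissible Debye medium with $F(\delta)=0$ for $\delta>D+1$ and*

$$L(z)\ge c\,H(Cz)/z\quad\text{for all large }z.$$

*Proof.* Build the cubes as above. Equations (6) and (7) do not require $H=O(s^{-d})$. Now color a point of a cube pore if $(\mathbf k\cdot\mathbf x+U)\bmod1<\phi_1$. The vector $\mathbf k$ is drawn independently for each cube from a smooth radial density supported in $1\le|\mathbf k|\le2$. Then

$$A(r)=f_{\rm lam}(r)\int\gamma(r/R)\,\mu(dR),\qquad f_{\rm lam}(r)=\langle T(r\,\mathbf k\cdot\mathbf e)\rangle.$$

Near 0, $f_{\rm lam}$ is linear. Elsewhere use the Fourier series $T(t)=\sum_{n\ge1}w_n\cos2\pi nt$, in which $w_n\ge0$ and $\sum w_n=1$. It gives $f_{\rm lam}(r)=\sum w_n\Psi(nr)$, where $\Psi(r)=\langle\cos(2\pi r\,\mathbf k\cdot\mathbf e)\rangle$ is a Schwartz function.

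So $f_{\rm lam}$ is smooth and decays rapidly with all derivatives, and $|A|_{d+1}\le C\varepsilon$. By Eq. (7), the correction in Eq. (3) obeys a bound of the same form. Theorem 1 again supplies a $D$-closed filling.

A segment of length $z$ lies in a single cube with probability at least $c\,\mu(2z/\sigma_0,\infty)$. Given this, it is entirely pore with probability $\langle(\phi_1-z|\mathbf k\cdot\mathbf e|)_+\rangle$. This is at least $c/z$ for large $z$, because $\mathbf k\cdot\mathbf e$ has a positive density at 0 when $d\ge2$. The bound on $L$ follows.

Finally, let $B(\mathbf x,\delta)$ be a pore ball with $\delta>1$. As in Step 4, it meets at most one cube. That cube cannot contain $B(\mathbf x,1)$, since its layers have period at most 1. By convexity, some ray starting in $B(\mathbf x,1)$ avoids the cube. This ray begins with a pore segment of $Y$ of length at least $\delta-1$, so $\delta\le D+1$. ∎

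No bound of the form $L(z)\le\epsilon(z)/z$, with a fixed function $\epsilon(z)\to0$, can therefore hold for all Debye media. The choice $H(z)=1/\ln(z+2)$ gives bounded holes together with an infinite mean square chord length.

### D. Percolation

**Lemma 8.** *Suppose that a medium coincides with a $D$-closed medium on the $4D$-neighborhood of an unbounded connected set. Then its solid percolates.*

*Proof.* We use two classical topological facts [16]:

- If a closed subset of a square contains no continuum joining two opposite sides, its complement contains a path joining the other two.
- If a relatively closed subset of an open ball separates two points, then one of its components does. This is the Phragmén–Brouwer property.

Call a solid path *long* if its diameter exceeds $2D$. In a $D$-closed medium, every ball of radius $3D$ contains a long path, by the first fact applied to a square of side $3D$.

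Any two long paths in an open ball $B$ are connected through the solid within $B$. Otherwise one component of $B\setminus\mathcal V_2$ would separate them. That component lies in a closed ball $B'$ of radius $D$. But both paths meet $B\setminus B'$, which is connected for $d\ge2$, a contradiction.

A fixed point of the given connected set can be joined to arbitrarily distant points by chains within the set whose steps are at most $D$. Choose a long path within $3D$ of each point of a chain. Consecutive paths lie in a ball of radius $4D$ about a point of the set, so they belong to one solid cluster. ∎

**Theorem 4.** *For every $d\ge2$ and $\phi_1\in(0,1)$, there are admissible Debye media in which almost surely only the solid percolates, and others in which only the pore phase does. For $d\ge3$ there are also admissible Debye media in which both phases percolate.*

*Proof.* Theorem 1 and Lemma 8 give the first case. Exchanging the roles of the phases gives the second.

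For $d\ge3$, take an isotropic Poisson process of lines of small intensity $\lambda$. The complement of the cylinders of radius 2 about the lines then almost surely has an unbounded component. This was proved in Ref. [17] for $d\ge4$ and in Ref. [18] for $d=3$.

Give the lines independent radii with a smooth density supported in $[1/2,1]$, and let $M_0$ be the union of the resulting cylinders. Both $M_0$ and its complement contain the $1/2$-neighborhood of an unbounded connected set. The complement has two-point function

$$\bar S_0(r)=\exp\{-\lambda[2\gamma_\perp(0)-\langle\gamma_\perp(r\sin\vartheta)\rangle]\}.$$

Here $\gamma_\perp$ is the mean covariogram of a cross section, and $\vartheta$ is the angle between a line and $\mathbf e$. By scale averaging, $q=S_0+\bar S_0$ is smooth with bounded derivatives. Also $q(0)=1$, and $q\ge1/2$ because $\gamma_\perp\ge0$ makes the autocovariance of $M_0$ nonnegative.

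It follows that $f_\ell(r)=e^{-r}/q(r/\ell)$ satisfies $\|f_\ell-e^{-r}\|=O(1/\ell)$. For large $\ell$, Theorem 1 realizes $f_\ell$ by a medium $X$ with closed pores. With the phases exchanged, it realizes $f_\ell$ by a medium $Y$ of the same porosity with closed solid inclusions. The two diameter bounds do not depend on $\ell$.

Place $X$ on $\ell M_0$ and $Y$ on its complement. Equation (2) gives $f=q(r/\ell)f_\ell=e^{-r}$. For large $\ell$, Lemma 8 applies to the solid of $X$ and to the pore phase of $Y$. ∎

## VI. COMPARISON TO EARLIER MODELS

The formulas fitted in Ref. [4] correspond to $F(\delta)=\exp(-p_1\delta^2-p_2\delta)$ and an exponential $L(z)$. They describe the "most probable" media selected by simulated annealing, and our results do not contradict them. However, the explanation of large holes by infinite support [4,5] cannot hold in general. The media of Theorem 1 have the same autocovariance at every distance, yet $F$ and $L$ have compact support in both phases.

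The compact-pore samples of Ref. [6] are the closest precedent for Theorem 1. They are finite planar pixel arrays that match the target two-point function with mean errors between $10^{-5}$ and $10^{-4}$. Theorem 1 is exact in infinite volume for all $d\ge2$, and it bounds chords and whole clusters as well as holes. Theorem 2 supplies every other possible order of tail.

By Theorem 4, any number in $[0,1]$ is the percolation threshold of some family of Debye media. Phase-inversion symmetry alone does not decide which phase percolates. To see this, use the medium of Theorem 1 for $\phi_2<1/2$, its phase-inverted image for $\phi_2>1/2$, and the dead-leaves medium at $\phi_2=1/2$. This family is phase-inversion symmetric, and away from $1/2$ only its *minority* phase percolates. A lattice analog of this freedom is known for $k$-wise independent percolation [19].

## VII. CONCLUSIONS AND DISCUSSION

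We have shown that the Debye function lies in the interior of the set of realizable autocovariances, in the norm of Sec. IV A, at every porosity. As a consequence, the only restriction it places on the order of the pore-size tail is the Chebyshev bound $\delta^{-d}$. Media with identical porosity and identical Debye scattering can be impermeable, can have a percolating pore space, or, for $d\ge3$, can be bicontinuous.

These are existence results, and we have not estimated $D$, which may be much larger than $a$. In particular, we have not shown that the specific pore-size density targeted in Ref. [6] is exactly realizable. It also remains open whether a mixing Debye medium can have $L(z)$ of exact order $1/z$, and which surface correlation functions are compatible with the Debye form.
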